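\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\LL{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof of rigidity for derived-from-expanding endomorphisms on $\mathbb{T}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a $C^r$ specially partially hyperbolic endomorphism of the 2-torus whose linear part $A$ is expanding and has irrational eigenvalues. For $r\geq3$, Daohua Yu showed that the semi-conjugacy from $f$ to $A$ is invertible exactly when $f$ expands area, and that it is then $C^{\max\{r-3,1\}+\alpha}$, or analytic if $r=\omega$, provided that the center bundle is $C^1$. We give a short elementary proof of the whole theorem. The proof also shows that the first statement holds for $r=1$, that area expansion forces $f$ to be uniformly expanding, and that the conjugacy in the second statement is $C^2$ as soon as $r\geq2$.
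\end{abstract}

\section{Introduction}

In 1969, Shub \cite{Shub} showed that an expanding map of a torus is topologically conjugate to its linear part $A$. A map $f$ that is only homotopic to an expanding linear map $A$ is called derived-from-expanding. It still has a semi-conjugacy to $A$, that is, a continuous map $h$, homotopic to the identity, with $hf=Ah$ \cite{Franks,Shub}. This paper concerns two questions about $h$ for partially hyperbolic maps of $\TT^2$: when it is invertible, and how smooth it is.

\begin{definition}[\cite{AR,Yu}]
A $C^1$ local diffeomorphism $f:\TT^2\to\TT^2$ is a \emph{partially hyperbolic endomorphism} if there is a continuous field of closed cones $\mathscr C_x$ such that $Df(x)v\in{\rm int}\,\mathscr C_{fx}$ and $|Df(x)v|>|v|$ for all nonzero $v\in\mathscr C_x$. The vectors whose forward iterates never enter the cones span an invariant line field $E^c$, the \emph{center bundle}. The map is \emph{specially} partially hyperbolic if, for each $x$, the line
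$$E^u_x=\bigcap_{n\geq0}Df^n(x_{-n})\,\mathscr C_{x_{-n}}$$
is the same for all backward orbits $(x_{-n})$ of $x$.
\end{definition}

\begin{definition}
The map $f$ is \emph{area expanding} if there are $C>0$ and $\rho>1$ with $|\det Df^n(x)|\geq C^{-1}\rho^n$ for all $x$ and all $n\geq0$. It is \emph{expanding} if such a lower bound holds for $|Df^n(x)v|$, uniformly over unit vectors $v$.
\end{definition}

When $A$ has integer eigenvalues, Andersson and Ranter \cite{AR} proved that a specially partially hyperbolic $f$ is conjugate to $A$ exactly when it is transitive. In the homotopy classes of non-expanding Anosov endomorphisms, being special forces the conjugacy to be smooth along stable leaves \cite{AGGS,GX1}, in analogy with a theorem of Gan and Shi on $\TT^3$ \cite{GS}. The case of an expanding $A$ with irrational eigenvalues was treated by Yu \cite{Yu} in 2024. We reprove the main theorem of \cite{Yu} in the following slightly stronger form.

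\begin{theorem}[Main Theorem]\label{main}
Let $A$ be a linear endomorphism of $\TT^2$ with irrational eigenvalues $|\lambda_u|>|\lambda_c|>1$. Let $f$ be a $C^r$ specially partially hyperbolic endomorphism homotopic to $A$, where $r\in\{1,2,\dots,\infty,\omega\}$, and let $h$ be the semi-conjugacy from $f$ to $A$.
\begin{enumerate}
\item[(1)] The following are equivalent: {\rm(a)} $h$ is a homeomorphism; {\rm(b)} $f$ is area expanding; {\rm(c)} $f$ is expanding.
\end{enumerate}
Suppose in addition that $f$ is area expanding and that $E^c$ is $C^1$.
\begin{enumerate}
\item[(2)] If $r\geq2$, then $h$ is a $C^2$ diffeomorphism. In particular it is $C^{1+\alpha}$ for all $\alpha\in(0,1)$.
\item[(3)] If $5\leq r<\infty$, then $h$ is $C^{r-3+\alpha}$ for all $\alpha\in(0,1)$. If $r=\infty$, then $h$ is $C^\infty$.
\item[(4)] If $r=\omega$, then $h$ is $C^\omega$.
\end{enumerate}
\end{theorem}

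In \cite{Yu} one has $r\geq3$, item (1) is the equivalence of (a) and (b), and the conclusion of item (2) is $C^{1+\alpha}$. The proof given there, the only earlier one we know, obtains item (1) from dynamical coherence \cite{HaHa}, global product structure, the $C^2$ section theorem and Denjoy's theorem. For items (2) and (3) it proves that the periodic data are constant, applies the Liv\v sic theorem, raises the regularity of the center leaves, and concludes with Journ\'e's lemma \cite{Journe}. Item (4) has a separate proof, based on non-resonant invariant manifolds \cite{CFL} and an analytic form of Journ\'e's lemma \cite{Llave}.

We use none of these results. Beyond calculus and the standard properties of $E^c$ and $E^u$, we need Liouville's inequality for quadratic irrationals and Kneser's classical description of foliations of the torus. There are three steps.
\begin{enumerate}
\item One eigencoordinate of $h$ is constant on unstable leaves. If $f$ is not expanding, this coordinate is infinitely flat at some point. Area expansion and the pigeonhole principle show that it cannot be.
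\item Averaging over the inverse branches of $f$ shows that any invariant $C^1$ line field is the kernel of a closed $C^1$ form. This form is the differential of an eigencoordinate of $h$, so $h$ is $C^2$.
\item A contraction argument at one fixed point reduces higher regularity to a linear equation with constant coefficients. Fourier series then handle finite, infinite and analytic regularity alike.
\end{enumerate}

Several ingredients are borrowed. The argument for (a)$\Rightarrow$(b) is Yu's, and (c)$\Rightarrow$(a) is Shub's. The pigeonhole principle for areas (Blichfeldt's theorem) was brought to this subject by Andersson and Ranter \cite{AR}. Step 1 is also close in spirit to the work of Gu and Xia \cite{GX2}, who deduce uniform hyperbolicity from a bi-H\"older conjugacy in the Anosov homotopy classes. Summing over inverse branches is a familiar way to solve cohomological equations for expanding maps \cite{AGY}, and transfer operators are applied to their smooth rigidity in \cite{GRH}. The plan of step 3, to smooth the coordinate transverse to the strong foliation first and then solve a Diophantine equation along it, is Gogolev's \cite{Gogolev} and is also followed in \cite{Yu}. The small divisor estimate is R\"ussmann's \cite{Russmann}.

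Section 2 contains notation and two lemmas. Section 3.1 proves item (1), Section 3.2 items (2) and (3), and Section 3.3 item (4).

\section{Preliminary}

Throughout, $f$ and $A$ are as in Theorem \ref{main}. The letter $C$ denotes positive constants that may change from line to line, and ``periodic'' means $\ZZ^2$-periodic. We identify functions and line fields on $\TT^2$ with their lifts. Fix a lift $F$ of $f$. It is a diffeomorphism of $\RR^2$, and $F-A$ is periodic. A foliation of $\TT^2$ is \emph{invariant} if $F$ permutes its lifted leaves.

We recall the standard consequences of the definition (see \cite{HPS} and \cite[Section 4]{AR}). The splitting $T\TT^2=E^c\oplus E^u$ is continuous and $Df$-invariant, $E^u$ is tangent to an invariant foliation $\mathscr F^u$, and there is $\mu>1$ such that
\begin{equation}\label{ph}
\|Df^n|_{E^u_x}\|\geq C^{-1}\mu^n,\qquad \|Df^n|_{E^c_x}\|\leq C\mu^{-n}\|Df^n|_{E^u_x}\|
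\end{equation}
for all $x$ and $n\geq0$. The angle between the two bundles is bounded below, so
\begin{equation}\label{det}
\|Df^n|_{E^c_x}\|\cdot\|Df^n|_{E^u_x}\|\leq C\,|\det Df^n(x)|.
\end{equation}

Let $e_c,e_u$ be eigenvectors of $A$ for $\lambda_c,\lambda_u$, and let $\ell_c,\ell_u$ be the dual basis of linear forms. The slopes of $e_c$ and $e_u$ are quadratic irrationals. Liouville's inequality therefore gives
\begin{equation}\label{liouville}
\min\{|\ell_c(k)|,\ |\ell_u(k)|,\ |k\cdot e_u|\}\geq\frac1{C|k|}\qquad(k\in\ZZ^2\setminus\{0\}).
\end{equation}

The differences $A^{-n-1}F^{n+1}-A^{-n}F^n=A^{-n-1}(F-A)\circ F^n$ are periodic and exponentially small. Hence $H=\lim A^{-n}F^n$ is continuous, $H-\id$ is periodic, and $HF=AH$. This map is a lift of $h$. (The semi-conjugacy is unique up to composition with a translation, which does not affect the theorem.) For $\sigma\in\{c,u\}$, the coordinate $H_\sigma=\ell_\sigma\circ H$ satisfies
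\begin{equation}\label{coord}
H_\sigma=\lim_{n\to\infty}\lambda_\sigma^{-n}\ell_\sigma\circ F^n,\qquad
H_\sigma\circ F=\lambda_\sigma H_\sigma,\qquad
H_\sigma(x+k)=H_\sigma(x)+\ell_\sigma(k)
\end{equation}
for $k\in\ZZ^2$.

\begin{theorem}[Kneser \cite{Kneser}; see {\cite[Section 4.3]{HH}}]\label{kneser}
A continuous foliation of $\TT^2$ by curves that has no closed leaf is homeomorphic to the suspension of an orientation preserving homeomorphism of the circle.
\end{theorem}

The next lemma is a well-known type of consequence; compare \cite[Section 4.A]{Potrie} and \cite[Section 2]{Yu}. We will not need to know in advance which index $\sigma$ occurs in it.

\begin{lemma}\label{foliation}
Let $\mathscr F$ be an invariant foliation tangent to a continuous line field. Then $\mathscr F$ is orientable, and there is $\sigma\in\{c,u\}$ such that $H$ maps each lifted leaf onto a line parallel to $\ker\ell_\sigma$. In particular, $H_\sigma$ is constant on lifted leaves.
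\end{lemma}

\begin{proof}
Suppose that $\gamma$ is a closed leaf. Its class $[\gamma]\in\ZZ^2$ is nonzero, because a disc has no line field tangent to its boundary. The leaves $\gamma$ and $f(\gamma)$ are equal or disjoint, so $[\gamma]$ and $A[\gamma]$ have intersection number zero. Then $[\gamma]$ is a rational eigenvector of $A$, which is impossible.

By Theorem \ref{kneser}, $\mathscr F$ is homeomorphic to a suspension, and so is orientable. A lift $R$ of the circle homeomorphism, with translation number $\tau$, satisfies $|R^n(t)-t-n\tau|\leq1$ for all $t\in\RR$ and $n\in\ZZ$. Also, a homeomorphism of $\TT^2$ lifts to a map at bounded distance from a linear isomorphism. Hence there is a line $L$ through the origin such that each lifted leaf of $\mathscr F$ is within Hausdorff distance $C$ of a translate of $L$.

Since $F$ permutes the leaves and $F-A$ is bounded, $AL=L$. Thus $L=\ker\ell_\sigma$ for some $\sigma$. If $x$ and $y$ lie on one leaf, then $\ell_\sigma(F^nx-F^ny)$ is bounded in $n$, and $H_\sigma(x)=H_\sigma(y)$ by \eqref{coord}. So the image of a leaf is a connected subset of a translate of $L$. It is at finite Hausdorff distance from that line, and is therefore the whole line.
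\end{proof}

The second lemma uses the rescaling argument familiar from the linearization of contractions \cite{Sternberg,CFL}.

\begin{lemma}\label{contraction}
Let $G:\RR^2\to\RR^2$ and $M:\RR^2\to GL(2,\RR)$ be $C^s$, where $s\in\{1,2,\dots,\infty,\omega\}$. Suppose that every orbit of $G$ converges to a fixed point $p$ and that $DG(p)$ has spectral radius less than $1$. Suppose also that $M(p)$ fixes a vector $v_0\neq0$ and that its other eigenvalue has modulus less than $1$. Then the problem
$$v(x)=M(x)\,v(Gx),\qquad v(p)=v_0$$
has exactly one $C^1$ solution $v:\RR^2\to\RR^2$. This solution is $C^s$ and vanishes nowhere.
\end{lemma}

\begin{proof}
Choose coordinates in the domain and the range of $v$ so that $p=0$, $\|DG(0)\|<1$ and $\|M(0)\|=1$. First let $s$ be finite. Replace $G(x)$, $M(x)$, $v(x)$ by $\epsilon^{-1}G(\epsilon x)$, $M(\epsilon x)$, $v(\epsilon x)$. As $\epsilon\to0$, the new $G$ tends to the linear map $DG(0)$ and the new $M$ tends to the constant $M(0)$, in the $C^s$ topology on the closed unit ball $B$. In particular $G(B)\subset B$ for small $\epsilon$.

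Put $Tu=M\cdot(u\circ G)$. For $u\in C^s(B,\RR^2)$ with $u(0)=0$, let $\|u\|=\max_{1\leq j\leq s}\sup_B\|D^ju\|$, and note that $\sup_B|u|\leq\|u\|$. Expand $D^j(Tu)$ by the product and chain rules. One term is $M\cdot(D^ju\circ G)(DG,\dots,DG)$. Every other term contains a derivative of $M$, or a derivative of $G$ of order at least two. Hence
$$\|Tu\|\leq\big(\|DG(0)\|+o(1)\big)\|u\|\qquad(\epsilon\to0).$$
For all small $\epsilon$, then, $T$ is a contraction of the complete affine space $\{v\in C^s(B,\RR^2):v(0)=v_0\}$. Its fixed point extends uniquely to a solution on $\RR^2$, by
$$v(x)=M(x)M(Gx)\cdots M(G^{n-1}x)\,v(G^nx)\qquad(n\text{ large}).$$
This formula shows that $v$ is $C^s$ and nowhere zero. The case $s=1$ gives uniqueness among $C^1$ solutions, and the case $s=\infty$ follows.

If $s=\omega$, the rescaled $G$ and $M$ extend holomorphically to the unit ball of $\mathbb C^2$, where they converge to the same limits. Repeat the argument with the norm $\sup\|Du\|$, on holomorphic maps of this ball that have bounded derivative and are real at real points. The fixed point is analytic, and so is its extension.
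\end{proof}

\section{Proof of main theorem}
\subsection{Topological conjugacy}

In this subsection $f$ is only $C^1$. We begin with a standard compactness argument and an estimate for center curves.

\begin{lemma}\label{dichotomy}
Let $a:\TT^2\to(0,\infty)$ be continuous and put $a_n=\prod_{j=0}^{n-1}a\circ f^j$. Either there are $C>0$ and $\rho>1$ with $a_n\geq C^{-1}\rho^n$ for all $n$, or there is a point $x$ with $a_n(x)\leq1$ for all $n$.
\end{lemma}

\begin{proof}
If there is no such point, the open sets $\{a_n>1\}$ cover $\TT^2$. By compactness there are $N$ and $\rho>1$ such that every $x$ satisfies $a_n(x)\geq\rho^n$ for some $1\leq n\leq N$. Cut any orbit segment into blocks of this kind and a remainder of length less than $N$.
\end{proof}

\begin{lemma}\label{arc}
Suppose that $x\in\RR^2$ satisfies $\|DF^n|_{E^c_x}\|\leq C_0\kappa^n$ for all $n\geq0$. Let $\gamma$ be a unit speed curve tangent to $E^c$ with $\gamma(0)=x$, which exists by Peano's theorem. If $\theta>\kappa$ and $\theta\geq1$, then there are $\delta,C>0$ such that the arcs $I_n=\gamma([-\delta\theta^{-n},\delta\theta^{-n}])$ satisfy
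$$\diam H(I_n)\leq C|\lambda_c|^{-n}\qquad(n\geq0).$$
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $\|DF|_{E^c_y}\|\leq(\theta/\kappa)\|DF|_{E^c_z}\|$ whenever $|y-z|\leq\eta$, and put $\delta=\eta/(2C_0)$. Let $0\leq j\leq n$, and suppose that $F^iI_n$ has length at most $\eta$ for all $0\leq i<j$. Comparing with the orbit of $x$ gives $\|DF^j|_{E^c}\|\leq C_0\theta^j$ on $I_n$. So $F^jI_n$ has length at most $2\delta C_0\theta^{j-n}\leq\eta$. By induction, $F^nI_n$ has length at most $\eta$. The lemma follows because $H(I_n)=A^{-n}H(F^nI_n)$ and $H-\id$ is bounded.
\end{proof}

\begin{proof}[Proof of item (1)]
(a)$\Rightarrow$(b). Suppose that $f$ is not area expanding. Lemma \ref{dichotomy} gives a point $x$ with $|\det Df^n(x)|\leq1$ for all $n$. By \eqref{ph} and \eqref{det}, $\|Df^n|_{E^c_x}\|\leq C\mu^{-n}$. Apply Lemma \ref{arc} with $\kappa=\mu^{-1}$ and $\theta=1$. The arc $I_n$ does not depend on $n$, so $H$ maps it to a point, and $h$ is not injective.

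\medskip
(b)$\Rightarrow$(c). By Lemma \ref{foliation}, some $H_\sigma$ is constant on lifted unstable leaves. For $x\in\RR^2$, let $\Omega_x(\epsilon)=\diam H_\sigma(B(x,\epsilon))$ be its oscillation on the disc of radius $\epsilon$ about $x$.

We first bound $\Omega_x$ from below. Put $\epsilon_m=C_1\rho^{-m/2}$, where $\rho$ is the rate of area expansion and $C_1$ is so large that $F^mB(x,\epsilon_m)$ has area greater than $1$ for every $m\geq0$. This set cannot project injectively to $\TT^2$. So there are $y,z\in B(x,\epsilon_m)$ with
$$F^my-F^mz=k\in\ZZ^2\setminus\{0\}.$$
Here $|k|\leq2C_1\Lambda^m$, where $\Lambda=\sup\|Df\|$. By \eqref{coord} and \eqref{liouville},
\begin{equation}\label{lower}
\Omega_x(\epsilon_m)\geq|H_\sigma(y)-H_\sigma(z)|=|\lambda_\sigma|^{-m}|\ell_\sigma(k)|\geq C^{-1}(|\lambda_\sigma|\Lambda)^{-m}.
\end{equation}

Now suppose that $f$ is not expanding. Then $E^c$ is not uniformly expanded, and Lemma \ref{dichotomy} gives a point $x$ with $\|DF^n|_{E^c_x}\|\leq1$ for all $n$. Apply Lemma \ref{arc} with $\kappa=1$ and any $\theta>1$. Take linear coordinates at $x$ with axes $E^c_x$ and $E^u_x$. Near $x$, the curve $\gamma$ is a graph over the first axis and the unstable leaves are graphs over the second, all with slopes at most $1/2$. Hence the unstable leaf of each $y$ near $x$ contains a point $\gamma(t)$ with $|t|\leq C_2|y-x|$, for a constant $C_2$. Since $H_\sigma$ is constant on that leaf,
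$$\Omega_x(C_2^{-1}\delta\theta^{-n})\leq\diam H_\sigma(I_n)\leq C|\lambda_c|^{-n}$$
for large $n$. Thus $\Omega_x(\epsilon)=O(\epsilon^N)$ as $\epsilon\to0$, with $N=\log|\lambda_c|/\log\theta$. If $\theta$ is close enough to $1$, then $\rho^{N/2}>|\lambda_\sigma|\Lambda$, and this contradicts \eqref{lower}.

\medskip
(c)$\Rightarrow$(a). If $H(x)=H(y)$, then $H(F^nx)=H(F^ny)$, so $|F^nx-F^ny|\leq2\sup|H-\id|$ for all $n\geq0$. The Lipschitz constant of $F^{-n}$ tends to zero, so $x=y$. Since $H$ commutes with integer translations, $h$ is injective too. It is onto because it has degree one.
\end{proof}

\subsection{Differentiable conjugacy}

From now on $r\geq2$, $f$ is area expanding and $E^c$ is $C^1$. By item (1), $f$ is expanding and $H$ is a homeomorphism. Put $G=F^{-1}=H^{-1}A^{-1}H$. Every orbit of $G$ converges to the fixed point $p=H^{-1}(0)$. The eigenvalues $\nu_c,\nu_u$ of $DF(p)$ on $E^c_p,E^u_p$ satisfy $1<|\nu_c|<|\nu_u|$. So $G$ satisfies the hypotheses of Lemma \ref{contraction}. We read $r-1$ as $r$ when $r=\infty$ or $\omega$.

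\begin{proposition}\label{field}
There is a nowhere zero $C^{r-1}$ vector field $X$ on $\RR^2$ that spans $E^u$ and satisfies $DF\cdot X=\nu_u\,X\circ F$. In particular, $E^u$ is $C^1$.
\end{proposition}

\begin{proof}
Lemma \ref{contraction}, with $M=\nu_u^{-1}DF\circ G$ and $v_0\in E^u_p$, gives a nowhere zero $C^{r-1}$ solution $X$ of the equation. Write $X=X^c+X^u$ according to the splitting. Each component solves the same equation. Since $X^u(p)\neq0$, the component $X^u$ vanishes nowhere, and \eqref{ph} gives
$$\frac{|X^c(x)|}{|X^u(x)|}\leq C\mu^{-n}\frac{|X^c(G^nx)|}{|X^u(G^nx)|}\longrightarrow0 .$$
Hence $X^c=0$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{closed}
Let $E$ be a $Df$-invariant $C^1$ line field on $\TT^2$. Then, for some $\sigma\in\{c,u\}$, the function $H_\sigma$ is a $C^2$ submersion with $\ker dH_\sigma=E$.
\end{proposition}

\begin{proof}
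The integral curves of $E$ form an invariant foliation, to which Lemma \ref{foliation} applies. Let $\sigma$ be the index it provides. By orientability, $E=\ker\xi$ for a nowhere zero $C^1$ one-form $\xi$ on $\TT^2$. Write
$$f^*\xi=\pm e^{\phi}\xi,\qquad d\xi=\beta\wedge\xi,$$
where $\phi$ is a $C^1$ function and $\beta$ is a continuous one-form. The exterior derivative of the first identity gives $f^*\beta\wedge\xi=(d\phi+\beta)\wedge\xi$. In other words,
\begin{equation}\label{cohom}
f^*\beta-\beta-d\phi\quad\text{vanishes on }E.
\end{equation}

For a function or one-form $\zeta$ on $\TT^2$, let
$$\LL\zeta=\frac1{|\det A|}\sum_g g^*\zeta$$
be the average over the $|\det A|$ local inverse branches $g$ of $f$. The operator $\LL$ commutes with $d$, satisfies $\LL f^*=\id$, and preserves the property of vanishing on $E$. Since $f$ is expanding, $\LL^n\zeta\to0$ uniformly and exponentially fast for every continuous one-form $\zeta$. In particular, the series of exact forms $\sum_{j\geq1}\LL^jd\phi$ converges uniformly. Its sum has zero integral over every loop, so it equals $d\psi$ for some $\psi\in C^1(\TT^2)$.

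Applying $\LL+\dots+\LL^n$ to \eqref{cohom}, we find that $\beta-\LL^n\beta-\sum_{j=1}^n\LL^jd\phi$ vanishes on $E$. In the limit, $\beta-d\psi$ vanishes on $E$. Therefore
$$d(e^{-\psi}\xi)=e^{-\psi}(\beta-d\psi)\wedge\xi=0.$$
Let $P$ be a primitive of $e^{-\psi}\xi$ on $\RR^2$. It is a $C^2$ submersion with $\ker dP=E$.

It remains to compare $P$ with $H_\sigma$. Since $dP$ and $H^{-1}-\id$ are periodic, $P\circ H^{-1}=\ell+Q$ with $\ell$ linear and $Q$ continuous and periodic. By Lemma \ref{foliation}, $H^{-1}(\ker\ell_\sigma)$ is a leaf, so $\ell+Q$ is constant on the line $\ker\ell_\sigma$. As $Q$ is bounded, $\ell$ vanishes on this line, that is, $\ell=a\ell_\sigma$ for some $a\in\RR$. Then $Q$ is constant on a line that is dense modulo $\ZZ^2$, and hence is constant. Thus $P=aH_\sigma+{\rm const}$, and $a\neq0$ because $P$ is a submersion.
\end{proof}

\begin{proof}[Proof of item (2)]
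Apply Proposition \ref{closed} to $E^u$ and to $E^c$. These line fields are transverse, so they give different indices $\sigma$. Hence $H_c$ and $H_u$ are both $C^2$, and their differentials are everywhere independent. So the homeomorphism $h$ is a $C^2$ diffeomorphism.
\end{proof}

We turn to higher regularity. Write $\partial_u$ for the derivative along the constant vector $e_u$.

\begin{proposition}\label{reduction}
There are a $C^r$ diffeomorphism $\Phi$ of $\RR^2$ and a periodic $C^2$ function $w$ such that
$$H=\Phi+(w\circ\Phi)\,e_u\qquad\text{and}\qquad \partial_uw\in C^{r-1}(\TT^2).$$
\end{proposition}

\begin{proof}
The matrix $DH(p)$ conjugates $DF(p)$ to $A$. So $\nu_c=\lambda_c$ and $\nu_u=\lambda_u$, and we may scale $X$ so that $DH(p)X(p)=e_u$. Differentiating $H=AHG$ shows that the $C^1$ maps $Y=DH\cdot X$ and $\nabla H_c$ satisfy
$$Y=\lambda_u^{-1}A\cdot(Y\circ G),\qquad \nabla H_c=\lambda_c(DG)^{T}\cdot(\nabla H_c\circ G).$$
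In both equations the matrix at $p$ has eigenvalues $1$ and $\lambda_c/\lambda_u$, so Lemma \ref{contraction} applies. The constant $e_u$ also solves the first equation, so uniqueness gives $Y\equiv e_u$. Equivalently,
\begin{equation}\label{XH}
dH_c(X)=0,\qquad dH_u(X)=1.
\end{equation}
For the second equation the lemma gives $\nabla H_c\in C^{r-1}$. Thus $H_c$ is $C^r$.

Approximate the periodic function $H_u-\ell_u$ in the $C^1$ norm by a trigonometric polynomial $K-\ell_u$, and set $\Phi=H_c\,e_c+K\,e_u$. This map is $C^r$, and $\Phi-\id$ is periodic. If the approximation is close enough, $D\Phi$ is everywhere invertible. Then $\Phi$ induces a covering of $\TT^2$ of degree one, so it is a diffeomorphism.

The function $w=(H_u-K)\circ\Phi^{-1}$ is periodic and $C^2$, and $H=\Phi+(w\circ\Phi)e_u$. By \eqref{XH} we have $D\Phi\cdot X=dK(X)\,e_u$, so $dK(X)$ never vanishes. Differentiating $w\circ\Phi=H_u-K$ along $X$ gives
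$$(\partial_uw)\circ\Phi=\frac1{dK(X)}-1,$$
and the right side is $C^{r-1}$.
\end{proof}

It now suffices to show that $w$ has the regularity claimed for $h$. With $q=\partial_uw$, the Fourier coefficients of $w$ are
\begin{equation}\label{fourier}
\hat w(k)=\frac{\hat q(k)}{2\pi i\,(k\cdot e_u)}\qquad(k\in\ZZ^2\setminus\{0\}).
\end{equation}

\begin{proof}[Proof of item (3)]
Let $r$ be finite. By \eqref{liouville}, the numbers $k\cdot e_u$ with $|k|\leq N$, which include $0$, are at mutual distances at least $(CN)^{-1}$. Hence
$$\sum_{0<|k|\leq N}|k\cdot e_u|^{-2}\leq2(CN)^2\sum_{j\geq1}j^{-2}=O(N^2).$$
Since $q$ is $C^{r-1}$, Parseval's identity gives
\begin{equation}\label{tail}
\sum_{|k|>N/2}|\hat q(k)|^2=O(N^{-2(r-1)}).
\end{equation}
By \eqref{fourier} and the Cauchy--Schwarz inequality, $\sum_{N/2<|k|\leq N}|\hat w(k)|=O(N^{2-r})$. Summing over $N=1,2,4,\dots$, we get
$$\sum_{k\neq0}|k|^t|\hat w(k)|<\infty\qquad(0\leq t<r-2).$$
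The $C^t$ norm of $e^{2\pi ik\cdot x}$ is $O(|k|^t)$, so $w$ is $C^t$ for these $t$. By Proposition \ref{reduction}, $h$ is $C^{r-3+\alpha}$ for every $\alpha\in(0,1)$. If $r=\infty$, apply this with every finite $r$.
\end{proof}

\begin{remark}
The proof also covers non-integer $r$. In Lemma \ref{contraction}, include the H\"older seminorm of the highest derivative in the maximum that defines $\|u\|$; the estimate for $T$ is unchanged. The bound \eqref{tail} then follows from Jackson's theorem, by which a $C^{r-1}$ function is within $O(N^{1-r})$ of a trigonometric polynomial with frequencies $|k|\leq N/2$.
\end{remark}

\subsection{Analytic conjugacy}

\begin{proof}[Proof of item (4)]
If $r=\omega$, then $\Phi$ and $q$ are analytic by Proposition \ref{reduction}. So $|\hat q(k)|\leq Ce^{-\delta|k|}$ for some $\delta>0$. By \eqref{fourier} and \eqref{liouville}, $|\hat w(k)|\leq C|k|e^{-\delta|k|}$ for $k\neq0$. Hence $w$ is analytic, and so is $H=\Phi+(w\circ\Phi)e_u$.
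\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
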